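\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SR}{\texttt{SR}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mypart}[1]{\bigskip\begin{center}\textbf{\large #1}\end{center}}

\title{Diagonal products and Hilbert--Schmidt stability without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

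\begin{document}

\begin{abstract}
Dogon, Levit and Vigdorovich proved that the stability radius of a $2$-generated amenable Hilbert--Schmidt stable group can grow arbitrarily fast. We give a short proof that uses no character theory. Our groups are generated by a cyclic shift and an elementary matrix. Their stability comes from Rokhlin's lemma and the stability of finite groups, and the lower bound comes from reducing integer matrices modulo $2$. We also remove the amenability assumption from the stability theorem for diagonal products.
\end{abstract}

\maketitle

\section{Introduction}

A stability problem, in the sense of Ulam \cite{Ulam}, asks whether approximate solutions of a system of equations lie near exact ones. Here the equations are the relations of a group and the unknowns are unitary matrices. Distances are measured in the norm $\|x\|_2=\tr(x^*x)^{1/2}$, where $\tr$ is the normalized trace.

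Let $G$ be a group generated by a finite set $S$, and write $B_S(R)$ for the ball of radius $R\in\N$ in the word metric.

\begin{definition}
A map $\varphi:B_S(R)\to U(d)$ is an \emph{$(R,\delta)$-almost representation} if $\|\varphi(gh)-\varphi(g)\varphi(h)\|_2\le\delta$ whenever $g,h,gh\in B_S(R)$.
\end{definition}

\begin{definition}\label{def:stable}
The group $G$ is \emph{Hilbert--Schmidt stable} if each $\varepsilon>0$ admits $R\in\N$ and $\delta>0$ with the following property. Every $(R,\delta)$-almost representation $\varphi$, of any dimension $d$, satisfies $\max_{s\in S}\|\varphi(s)-\pi(s)\|_2<\varepsilon$ for some representation $\pi:G\to U(d)$.
\end{definition}

Dogon, Levit and Vigdorovich \cite{DLV} proposed to measure how $R$ depends on $\varepsilon$.

\begin{definition}
The \emph{stability radius growth} $\SR_G^S(M)$ is the least $R$ which, together with some $\delta>0$, has the property in Definition \ref{def:stable} for $\varepsilon=1/M$.
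\end{definition}

The purpose of this paper is to give a simple proof of their main result \cite[Theorem 1.4]{DLV}, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $f:\N\to\N$ be non-decreasing. There is an amenable Hilbert--Schmidt stable group $\Gamma$ with a generating pair $S$ such that $\SR_\Gamma^S(M)>f(M)$ for all integers $M\ge8$. In particular $f\preceq\SR^S_\Gamma$.
\end{theorem}

The construction yields continuum many isomorphism classes of such groups (Corollary \ref{cor:continuum}). This recovers the answer given in \cite{DLV} to a question of Lubotzky.

\subsection*{Diagonal products}
As in \cite{DLV}, the group $\Gamma$ is a diagonal product of finite groups $G_n$ that approximate a stable group $G$; see \S\ref{sec:diagonal} for the definitions. Its stability is an instance of the next result.

\begin{theorem}\label{thm:diagonal}
Let $\Gamma\le\prod_nG_n$ be the diagonal product associated to a LEF approximation of a finitely generated group $G$. Assume that $\Gamma$ contains $\bigoplus_nG_n$, which is the case if the approximation is essential and by simple groups. If $G$ is Hilbert--Schmidt stable, then so is $\Gamma$.
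\end{theorem}

For amenable $G$ and essential approximations by simple groups this is \cite[Theorem 1.5]{DLV}. The statement without amenability appears to be new.

\subsection*{The method}
The proof of Theorem \ref{thm:main} in \cite{DLV} starts from the criterion of Hadwin and Shulman \cite{HS}, which rests on Connes' theorem on injective von Neumann algebras. It then uses a classification of the characters of diagonal products, the stability of lamplighter groups \cite{LV}, Bradford's analysis of generalized B.H.~Neumann groups \cite{Bra24}, and his bound on LEF growth \cite{Bra22}. We use none of these. There are three steps.
\begin{enumerate}
\item The group $\Z\wr\Z$ is stable. Rokhlin's lemma perturbs any representation of it in a tracial ultraproduct to one with finite image (\S\ref{sec:wreath}).
\item Stability passes to diagonal products. We first correct an almost representation on finitely many factors $G_n$. What remains is an almost representation of $G$ in their commutant, and we correct it there (\S\ref{sec:stability}).
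\item We take $G_n=\SL_{m_n}(\F_{p_n})$, where the sizes $m_n$ are fixed once and for all and the primes $p_n$ are very large. A large ball in $G_n$ lifts to $\SL_{m_n}(\Z)$ and hence acts on $\F_2^{m_n}$. This action is too small to be close to a representation (\S\ref{sec:radius}).
\end{enumerate}
Apart from Rokhlin's lemma, we quote only basic facts on von Neumann algebras and their ultraproducts. The character classifications of \cite{DLV} and their other applications are not treated here.

\subsection*{Related works}
Diagonal products go back to B.H.~Neumann \cite{Neu}; see also \cite{KP}. Versions built from shifts and elementary matrices appear in \cite{LW,Mim}. The device of a short word that survives in just one very large factor is due to Bou-Rabee and Seward \cite{BS} and Bradford \cite{Bra24}. Two ideas are taken from \cite{DLV}: splitting off finitely many factors, and bounding the stability radius by playing a small local model against the dimensions of true representations. Bradford \cite{Bra26} uses the second idea for permutation stability.

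Working in a commutant is the method by which Ioana and Spaas \cite[Corollary D]{IS} treat direct products with an amenable stable group. We need only the much easier case of a finite group.

The stability of $\Z\wr\Z$ is due to Levit and Vigdorovich \cite{LV}, who use characters. Dogon and Vidick \cite{DV} recently gave a direct proof for $(\Z/2\Z)\wr\Z$ with polynomial bounds, by an effective tower decomposition that treats periodic and aperiodic points separately. Our \S\ref{sec:wreath} uses the same dichotomy. It is short because we ask for no bounds, so that the classical periodic approximation of Rokhlin and Halmos suffices. Correcting unitaries by Borel roots of a central element is a trick found in \cite{HS}.

\subsection*{Standing notations}
\begin{itemize}
\item $\N=\{1,2,\dots\}$, $\T$ is the unit circle, and $[g,h]=ghg^{-1}h^{-1}$.
\item ``Almost all'' means all but finitely many.
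\item $f\preceq g$ means that $f(x)\le Cg(Cx)$ for some constant $C\ge1$ and all $x$.
\item $\Z\wr\Z=\langle a,t\mid[a,t^iat^{-i}],\ i\in\Z\rangle$.
\end{itemize}

\mypart{Part A: Group theory}

\section{Diagonal products}\label{sec:diagonal}

Let $G$ be a group generated by a finite set $S$.

\begin{definition}
A \emph{LEF approximation} of $G$ is a sequence of maps $\theta_n:G\to G_n$ into finite groups such that, for fixed $g,h\in G$, we have $\theta_n(gh)=\theta_n(g)\theta_n(h)$ for almost all $n$, and $\theta_n(g)\ne1$ for almost all $n$ if $g\ne1$. The associated \emph{diagonal product} is the subgroup $\Gamma\le\prod_nG_n$ generated by the elements $\gamma_s=(\theta_n(s))_n$, $s\in S$.
\end{definition}

Evaluate words in $S$ in the group $G_n$ by means of $s\mapsto\theta_n(s)$. A word representing $g\in G$ has value $\theta_n(g)$ for almost all $n$. Therefore:
\begin{itemize}
\item[($*$)] a word that is trivial in $G$ is trivial in almost all $G_n$, and a word that is non-trivial in $G$ is non-trivial in almost all $G_n$.
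\end{itemize}
Conversely, any maps $S\to G_n$ satisfying ($*$) extend to a LEF approximation: choose a word for each element of $G$ and evaluate it.

By ($*$), the rule $\gamma_s\mapsto s$ defines a surjective homomorphism
\[
\tail:\Gamma\to G\qquad\text{with}\qquad\ker(\tail)=\Gamma\cap\bigoplus_nG_n .
\]
The $n$-th coordinate of an element $\gamma\in\Gamma$ is $\theta_n(\tail(\gamma))$ for almost all $n$. Since $\ker(\tail)$ is locally finite, $\Gamma$ is amenable whenever $G$ is.

Following \cite{DLV}, the approximation is called \emph{essential and by simple groups} if the $G_n$ are pairwise non-isomorphic simple groups, $\theta_n(S)$ generates $G_n$, and no restriction $\theta_n|_S$ extends to a homomorphism $G\to G_n$. The following known fact \cite[\S2]{DLV} justifies the side remark in Theorem \ref{thm:diagonal}. It is not needed for Theorem \ref{thm:main}.

\begin{lemma}\label{lem:essential}
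If the approximation is essential and by simple groups, then $\bigoplus_nG_n\le\Gamma$.
\end{lemma}

\begin{proof}
Fix $n$. The projection $\Gamma\to G_n$ does not factor through $\tail$, so it is non-trivial on $K=\Gamma\cap(G_1\times\dots\times G_l)$ for some $l$. As $K$ is normal in $\Gamma$, its projection to each $G_i$ is trivial or onto. Let $I\ni n$ be the set of indices where it is onto, so that $K\le\prod_{i\in I}G_i$. The groups $G_i$ with $i\in I$ are distinct composition factors of $K$. Comparing orders gives $K=\prod_{i\in I}G_i\ge G_n$.
\end{proof}

\section{A diagonal product of special linear groups}\label{sec:groups}

Let $m\ge3$ be odd, and index the rows and columns of $m\times m$ matrices by $\Z/m\Z$. For $i\ne j$, let $E_{i,j}$ be the identity matrix with an additional $1$ in position $(i,j)$. Recall that $[E_{i,j},E_{j,k}]=E_{i,k}$ for distinct $i,j,k$, and that elementary matrices with disjoint pairs of indices commute.

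Evaluate words in $a,t$ in $\SL_m(\Z)$ by sending $a$ to $E_{0,1}$ and $t$ to the permutation matrix of $i\mapsto i+2$. This permutation is an $m$-cycle, so it is even. Note that
\begin{equation}\label{eq:conjugates}
t^iat^{-i}\mapsto E_{2i,2i+1}.
\end{equation}

Define integers and words by
\[
r_1=1,\qquad m_n=2r_n+1,\qquad r_{n+1}=r_nm_n,\qquad w_n=[t^{r_n}at^{-r_n},a].
\]
Thus $m_n=3,7,43,\dots$, and $w_n$ has length $\ell_n=4r_n+4$. Given any primes $p_n\to\infty$, put
\[
G_n=\SL_{m_n}(\F_{p_n}),
\]
and evaluate words in $G_n$ by reducing modulo $p_n$.

\begin{lemma}\label{lem:limit}
The groups $G_n$ satisfy \textup{($*$)} with respect to $G=\Z\wr\Z$ and $\{a,t\}$.
\end{lemma}

\begin{proof}
A word of length $L$ is freely equal to a product of at most $L$ factors $(t^iat^{-i})^{\pm1}$ with $|i|\le L$, followed by $t^k$ with $|k|\le L$. Let $c_i$ be the exponent sum of $t^iat^{-i}$. The word is trivial in $\Z\wr\Z$ exactly when $k$ and all $c_i$ vanish.

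Suppose $m_n>4L+2$ and $p_n>L$. The pairs $\{2i,2i+1\}$ with $|i|\le L$ are disjoint modulo $m_n$. By \eqref{eq:conjugates}, the value of the word in $G_n$ is $\prod_iE_{2i,2i+1}^{c_i}$ times the permutation matrix of $i\mapsto i+2k$. The first factor has ones on the diagonal, so the product is trivial only if both factors are. Again this happens exactly when $k$ and all $c_i$ vanish.
\end{proof}

Let $\Gamma(p)=\langle\gamma_a,\gamma_t\rangle\le\prod_nG_n$ be the resulting diagonal product. It is amenable, since $\Z\wr\Z$ is metabelian.

\begin{lemma}\label{lem:word}
The value of $w_n$ in $\SL_{m_j}(\Z)$ is $E_{-1,1}$ if $j=n$, and is trivial otherwise. Consequently $\bigoplus_nG_n\le\Gamma(p)$.
\end{lemma}

\begin{proof}
If $j<n$, then $m_j$ divides $r_n$, so $t^{r_n}$ has trivial value. If $j>n$, then $\{2r_n,2r_n+1\}$ and $\{0,1\}$ are disjoint modulo $m_j$. If $j=n$, the value is $[E_{-1,0},E_{0,1}]=E_{-1,1}$.

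Conjugating $w_n$ by powers of $t$, we find in $\Gamma(p)$ all the matrices $E_{i,i+2}$ of the single factor $G_n$. Since $2$ generates $\Z/m_n\Z$, their iterated commutators give all the $E_{i,j}$, and these generate $G_n$.
\end{proof}

\mypart{Part B: Hilbert--Schmidt stability}

\section{Liftable representations}\label{sec:liftable}

Fix a non-principal ultrafilter $\omega$ on $\N$. Given dimensions $d_k$, the \emph{tracial ultraproduct} $\M=\prod_\omega M_{d_k}(\C)$ consists of the norm-bounded sequences $(x_k)$, modulo those with $\lim_\omega\|x_k\|_2=0$. It is a von Neumann algebra with faithful normal trace $\tau=\lim_\omega\tr$ and norm $\|x\|_2=\tau(x^*x)^{1/2}$. It is a factor, so projections of equal trace are Murray--von Neumann equivalent. See \cite[\S5.4]{AP} for these standard facts.

Suppose that a unitary of $\M$ is represented by elements $y_k$ of unital $*$-subalgebras $C_k\subset M_{d_k}(\C)$. Then it is also represented by unitaries of the $C_k$. Indeed, write $y_k=u_k|y_k|$ with $u_k\in U(C_k)$, and note that $(|y_k|)$ represents $1$.

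A homomorphism $G\to U(\M)$ is \emph{liftable} if it is induced by a sequence of representations $G\to U(d_k)$. The next two lemmas are well known.

\begin{lemma}\label{lem:criterion}
Let $G$ be generated by a finite set $S$. Suppose that for every $\M$, every homomorphism $\pi:G\to U(\M)$ and every $\varepsilon>0$ there is a liftable $\pi'$ with $\max_{s\in S}\|\pi(s)-\pi'(s)\|_2\le\varepsilon$. Then $G$ is Hilbert--Schmidt stable.
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon>0$ and $(k,1/k)$-almost representations $\varphi_k$, each at distance at least $\varepsilon$ on $S$ from all representations of its dimension. They induce a homomorphism $G\to U(\M)$ at distance at least $\varepsilon$ on $S$ from all liftable ones. This contradicts the hypothesis for $\varepsilon/2$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $F$ is finite, then every homomorphism $\pi:F\to U(\M)$ is liftable.
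\end{lemma}

\begin{proof}
Extend $\pi$ to $\C[F]$. This algebra has matrix units $e^\sigma_{ij}$, where $\sigma$ runs over the irreducible representations of $F$. Put $\lambda_\sigma=\tau(\pi(e^\sigma_{11}))$, so that $\sum_\sigma\lambda_\sigma\dim\sigma=1$. Let $\rho_k:F\to U(d_k)$ contain each non-trivial $\sigma$ exactly $\lfloor\lambda_\sigma d_k\rfloor$ times, the remaining summands being trivial. The induced homomorphism $\rho$ has $\tau(\rho(e^\sigma_{11}))=\lambda_\sigma$ for all $\sigma$. (If $\lim_\omega d_k=d<\infty$, then $\M=M_d(\C)$ and $\lambda_\sigma d$ is an integer.)

Choose $v_\sigma\in\M$ with $v_\sigma^*v_\sigma=\rho(e^\sigma_{11})$ and $v_\sigma v_\sigma^*=\pi(e^\sigma_{11})$. Then $v=\sum_{\sigma,i}\pi(e^\sigma_{i1})v_\sigma\rho(e^\sigma_{1i})$ is a unitary with $v\rho v^*=\pi$. If the unitaries $v_k$ represent $v$, then the representations $v_k\rho_kv_k^*$ induce $\pi$.
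\end{proof}

\section{Stability of the wreath product}\label{sec:wreath}

We use Rokhlin's lemma in its usual form, which does not assume ergodicity; see \cite{Hal} or \cite[\S7]{KM}. Let $T$ be a Borel automorphism of a standard Borel space that has no periodic points and preserves a finite measure. Then for all $N\in\N$ and $\eta>0$ there is a Borel set $B$ such that $B,TB,\dots,T^{N-1}B$ are disjoint and cover all but measure $\eta$ of the space.

\begin{proposition}\label{prop:wreath}
The group $\Z\wr\Z$ is Hilbert--Schmidt stable.
\end{proposition}

\begin{proof}
Let $\pi:\Z\wr\Z\to U(\M)$ be a homomorphism, and put $x=\pi(a)$ and $u=\pi(t)$. By Lemmas \ref{lem:criterion} and \ref{lem:finite}, it suffices to approximate $\pi$ on $\{a,t\}$ by homomorphisms with finite image.

The unitaries $u^ixu^{-i}$ commute. The spectral theorem identifies the von Neumann algebra $\A$ they generate with $L^\infty(\T^\Z,\mu)$. Here $u^ixu^{-i}$ is the $i$-th coordinate function and $\tau$ is integration against $\mu$. Conjugation by $u$ is induced by a shift $T$ preserving $\mu$, so that $u1_Yu^*=1_{TY}$ for Borel sets $Y$.

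Let $N=K!$ with $K$ large, and let $e\in\A$ be the indicator of the fixed set of $T^N$. Then $e$ commutes with $u$, and $u^N$ commutes with $\A e$. Apply Rokhlin's lemma with $\eta=1/N$ to the set of non-periodic points. It gives orthogonal projections $q_0,\dots,q_{N-1}\in\A(1-e)$ with $uq_iu^*=q_{i+1}$ for $i<N-1$. Put $q=1-e-\sum_iq_i$. We have $\tau(q_{N-1})\le1/N$, and the fixed sets of $T^{K!}$ increase to the set of all periodic points. Hence
\[
\tau(q_{N-1}+q)\to0\qquad\text{as }K\to\infty.
\]

For $z\in\T$, let $h(z)$ be the principal $N$-th root of $z^{-1}$, and put $\kappa(z)=z\,h(z^N)$. Then $\kappa(z)^N=1$ and $|\kappa(z)-z|\le4/N$. Define
\[
y=\kappa(x)\in\A,\qquad v=\kappa(u)e+\sum_{i=0}^{N-2}uq_i+u^{1-N}q_{N-1}+q .
\]
The element $v$ is a unitary that commutes with $e$ and $q$ and permutes the $q_i$ cyclically. By construction $y^N=v^N=1$.

Moreover $v\A v^*\subset\A$. On $\A q_i$ and $\A q$, conjugation by $v$ is conjugation by a power of $u$. The same holds on $\A e$, because $\kappa(u)=u\,h(u^N)$ and $h(u^N)$ commutes with $\A e$. So all the conjugates $v^iyv^{-i}$ lie in $\A$, and therefore commute. Thus $a\mapsto y$, $t\mapsto v$ defines a homomorphism that factors through the finite group $(\Z/N\Z)\wr(\Z/N\Z)$. Finally,
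\[
\|x-y\|_2\le4/N\qquad\text{and}\qquad\|u-v\|_2\le4/N+2\,\tau(q_{N-1}+q)^{1/2},
\]
and both bounds tend to $0$ as $K\to\infty$.
\end{proof}

\section{Stability of diagonal products}\label{sec:stability}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
We verify the hypothesis of Lemma \ref{lem:criterion}. Let $\pi:\Gamma\to U(\M)$ be a homomorphism and let $\varepsilon>0$. Take $R$ and $\delta$ as in Definition \ref{def:stable} for the group $G$. Choose $n$ so that $\theta_i(gh)=\theta_i(g)\theta_i(h)$ for all $i>n$ and $g,h\in B_S(R)$.

Put $F=G_1\times\dots\times G_n\le\Gamma$, and let $\pr:\Gamma\to F$ be the projection. For $g\in B_S(R)$ put
\[
\Phi(g)=(1,\dots,1,\theta_{n+1}(g),\theta_{n+2}(g),\dots).
\]
This element lies in $\Gamma$, since it differs from an element of $\tail^{-1}(g)$ in finitely many coordinates. It commutes with $F$. We have $\Phi(gh)=\Phi(g)\Phi(h)$ whenever $g,h,gh\in B_S(R)$, and $\gamma_s=\pr(\gamma_s)\Phi(s)$ for $s\in S$.

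By Lemma \ref{lem:finite}, $\pi|_F$ is induced by representations $\rho_k:F\to U(d_k)$. Let $C_k\subset M_{d_k}(\C)$ be the commutant of $\rho_k(F)$. Average a sequence representing $\pi(\Phi(g))$ over conjugation by $\rho_k(F)$. The result lies in $C_k$ and represents the same element. So $\pi(\Phi(g))$ is represented by unitaries $\varphi_k(g)\in C_k$. As $\Phi$ is multiplicative, the quantities
\[
D_k=\sum_{g,h,gh\in B_S(R)}\|\varphi_k(gh)-\varphi_k(g)\varphi_k(h)\|_2^2
\]
satisfy $\lim_\omega D_k=0$.

The algebra $C_k$ is a direct sum of matrix algebras, and $\tr$ restricts to a weighted average of their normalized traces. Call a summand \emph{good} if the component of $\varphi_k$ in it is an $(R,\delta)$-almost representation of $G$. The other summands have total weight at most $D_k/\delta^2$. In each good summand choose a representation of $G$ within $\varepsilon$ of that component on $S$. In the others take the trivial representation. This gives $\sigma_k:G\to U(C_k)$ with
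\[
\|\sigma_k(s)-\varphi_k(s)\|_2^2\le\varepsilon^2+4D_k/\delta^2\qquad\forall s\in S.
\]
Since $\rho_k$ and $\sigma_k$ have commuting images, the formula
\[
\pi_k(\gamma)=\rho_k(\pr(\gamma))\,\sigma_k(\tail(\gamma))
\]
defines a representation of $\Gamma$. The element $\pi(\gamma_s)$ is represented by $\rho_k(\pr(\gamma_s))\varphi_k(s)$. So the homomorphism induced by the $\pi_k$ is within $\varepsilon$ of $\pi$ on every $\gamma_s$.
\end{proof}

\section{Stability radius growth}\label{sec:radius}

We return to the groups $\Gamma=\Gamma(p)$ of \S\ref{sec:groups}, with $S=\{\gamma_a,\gamma_t\}$. We also write $w_n$ for the value of this word in $\Gamma$.

\begin{lemma}\label{lem:small}
Every representation $\pi:\Gamma\to U(d)$ with $d<p_n-1$ has $\pi(w_n)=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:word}, $w_n$ is the element $E_{-1,1}$ of $G_n\le\Gamma$, which has order $p_n$. Let $c\in\F_{p_n}^\times$. The diagonal matrix with entries $c$ at $-1$, $c^{-1}$ at $0$ and $1$ elsewhere conjugates $w_n$ to $w_n^c$. So if $\pi(w_n)\ne1$, then all $p_n-1$ primitive $p_n$-th roots of unity are eigenvalues of $\pi(w_n)$.
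\end{proof}

\begin{proposition}\label{prop:lower}
If $R\ge\ell_n$ and $p_n>2\cdot4^R$, then $\SR^S_\Gamma(M)>R$ for all $M\ge\ell_n$.
\end{proposition}

\begin{proof}
Put $m=m_n$ and $d=2^m$. For a word $w$ in $a,t$, let $\alpha(w)\in U(d)$ be the permutation matrix by which its value in $\SL_m(\Z)$ acts on the set $\F_2^m$. Then $\alpha$ is a representation of the free group. For each $g\in B_S(R)$ choose a word $\hat g$ of length at most $R$ representing $g$, taking $a$ and $t$ for the generators. Put $\varphi(g)=\alpha(\hat g)$.

We claim that $\varphi$ is an $(R,0)$-almost representation. Let $g,h,gh\in B_S(R)$. The words $\hat g\hat h$ and $\widehat{gh}$ agree in $G_n$, so their values in $\SL_m(\Z)$ are congruent modulo $p_n$. Both words have length at most $2R$, and each letter has norm at most $2$ as an operator on $\ell^\infty$. So the entries of both matrices have absolute value at most $4^R<p_n/2$. The two matrices are therefore equal, and the claim follows.

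Now let $\pi:\Gamma\to U(d)$ be any representation. Since $m<\ell_n\le R$, we have $d<p_n-1$, so $\pi(w_n)=1$ by Lemma \ref{lem:small}. On the other hand, $E_{-1,1}$ fixes exactly half of the points of $\F_2^m$, so $\|\alpha(w_n)-1\|_2=1$. As $w_n$ has length $\ell_n$ and the norm is unitarily invariant,
\[
1=\|\alpha(w_n)-\pi(w_n)\|_2\le\ell_n\max_{s\in S}\|\varphi(s)-\pi(s)\|_2 .
\]
Thus $\varphi$ and its restrictions to smaller balls show that no radius up to $R$ works for $\varepsilon\le1/\ell_n$, whatever the value of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R_n=\ell_n+f(\ell_{n+1})$, choose any primes $p_n>2\cdot4^{R_n}$, and let $\Gamma=\Gamma(p)$. This group is $2$-generated and amenable. It is a diagonal product over $\Z\wr\Z$ that contains $\bigoplus_nG_n$, by Lemmas \ref{lem:limit} and \ref{lem:word}. So it is Hilbert--Schmidt stable by Proposition \ref{prop:wreath} and Theorem \ref{thm:diagonal}.

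Given an integer $M\ge8=\ell_1$, choose $n$ with $\ell_n\le M<\ell_{n+1}$. Proposition \ref{prop:lower} gives
\[
\SR_\Gamma^S(M)>R_n\ge f(\ell_{n+1})\ge f(M).
\]
In particular $f(x)\le f(8x)<\SR_\Gamma^S(8x)$ for all $x\in\N$.
\end{proof}

\begin{corollary}\label{cor:continuum}
For each $f$ there are continuum many pairwise non-isomorphic groups as in Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
There are continuum many admissible sequences $p$. The group $\Gamma(p)$ together with its ordered generating pair determines $p$, because $w_n$ has order $p_n$. A countable group has only countably many generating pairs.
\end{proof}

\end{document}
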